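\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\def\Arg{{\rm Arg}\,}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\dd}{\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp obstructions for domains in the bidisc]{Sharp obstructions for domains in the bidisc and elliptic models of parabolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

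\begin{document}

\begin{abstract}
Let $\Omega$ be a domain in $\D\times\Ha$, and let $\sigma(r)$ be the supremum of the ratios $R/M$ such that $\Omega$ contains $\{|\zeta|<r,\ \Re y>M,\ |\Im y|<R\}$. Arosio, Bracci and Gaussier proved that $\sigma(r)=O(1/|\log(1-r)|)$ if $\Omega$ is complete and Gromov hyperbolic for the Kobayashi distance. We show that the true threshold is a power of $1-r$, and we find the optimal exponent in terms of the asymptotic curvature of $\Omega$. If $\Omega$ is biholomorphic to the ball, we prove the sharp estimate $\sigma(r)\leq(2+o(1))\sqrt{1-r}$. For sectors in place of half-strips we obtain the exact bound for every $r$, and we describe the case of equality. All results hold in every dimension. We also determine the elliptic automorphisms which are canonical models of parabolic self-maps of the ball, and realize them by univalent quadratic polynomials.
\end{abstract}
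\maketitle
\tableofcontents

\section{Introduction}

\subsection{Products inside a hyperbolic domain}
Let $\B^q\subset\C^q$ be the unit ball, let $\D:=\B^1$, and let $\Ha$ be the right half-plane. We write $k_X$ and $\kappa_X$ for the Kobayashi distance and metric of $X$, with $\kappa_\D(0;1)=1$.

A holomorphic self-map $f$ of $\B^q$ without fixed points is {\sl parabolic} or {\sl hyperbolic} according as its dilation at the Denjoy--Wolff point is equal to $1$ or smaller. Its {\sl step} at $x$ is $\lim_n k_{\B^q}(f^n(x),f^{n+1}(x))$. By \cite{Ar,AB}, $f$ has a {\sl canonical model}, that is, a maximal semi-conjugacy to an automorphism of a ball $\B^d$ with $0\le d\leq q$ (see Section~\ref{sec:poly}). Arosio, Bracci and Gaussier \cite{ABG} discovered a parabolic self-map of $\B^2$ whose canonical model is a rotation of $\D$. Such a map has points of zero step and points of nonzero step, which cannot happen in the disc. They obtained it by realizing $\B^2$ as a domain in $\D\times\Ha$ which is forward invariant and absorbing for $(\zeta,y)\mapsto(e^{i\theta}\zeta,y+1)$. Here {\sl absorbing} means that every orbit enters the domain.

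A domain of this kind contains large products, and this competes with its negative curvature. Fix $q\geq2$, and for $0<r<1$ and $R,M,C>0$ set $B_r:=r\B^{q-1}$,
\[
S_{R,M}:=\{\Re y>M,\ |\Im y|<R\},\qquad V_{C,M}:=\{\Re y>M,\ |\Im y|<C\,\Re y\}.
\]
For a domain $\Omega\subset\B^{q-1}\times\Ha$ define
\begin{align*}
\sigma(r)&:=\sup\{R/M:\ B_r\times S_{R,M}\subset\Omega\},\\
\sigma_\infty(r)&:=\sup\{C:\ B_r\times V_{C,M}\subset\Omega\ \text{for some }M\},
\end{align*}
with $\sup\emptyset=0$. Since $S_{CM,M}\subset V_{C,M}$, we have $\sigma_\infty\leq\sigma$.

Let $q=2$. By \cite[Theorem~1.3]{ABG}, if $\Omega$ is complete Kobayashi hyperbolic and Gromov hyperbolic, and $\sigma>0$, then
\begin{equation}\label{eq:old}
\limsup_{r\to1}\sigma(r)|\log(1-r)|<+\infty.
\end{equation}
On the other hand, the copy $\{|\zeta|^2<\Re y/|1+y|\}$ of $\B^2$ constructed in \cite[Section~3]{ABG} satisfies
\begin{equation}\label{eq:Cr}
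\sigma(r)=\sigma_\infty(r)=C_r:=\frac{\sqrt{1-r^4}}{r^2}\sim2\sqrt{1-r}.
\end{equation}
We know of no earlier result narrowing the gap between \eqref{eq:old} and \eqref{eq:Cr}.

\begin{question}\label{Q}
How slowly can $\sigma$ decay if $\Omega$ is Gromov hyperbolic? How slowly if $\Omega$ is biholomorphic to the ball?
\end{question}

\subsection{The optimal bounds}
In a metric space $(X,d)$ set $(x|x')_o:=\frac12(d(o,x)+d(o,x')-d(x,x'))$. The space is {\sl $\delta$-hyperbolic} if $(x|x'')_o\geq\min\{(x|x')_o,(x'|x'')_o\}-\delta$ for all $o,x,x',x''$, and {\sl Gromov hyperbolic} if this holds for some $\delta$. For proper geodesic spaces this agrees with the definition used in \cite{ABG}, see \cite[III.H.1]{BH}. The decay of $\sigma$ is governed by the following condition. It is the asymptotic upper curvature bound $-\e^2$ of Bonk and Foertsch \cite{BF}, required uniformly in the base point.

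\begin{definition}
Let $\e>0$ and $K\geq1$. A metric space is {\sl $(\e,K)$-hyperbolic} if for all $n\geq1$ and all points $o,x_0,\dots,x_n$,
\begin{equation}\label{eq:chain}
(x_0|x_n)_o\geq\min_{1\leq i\leq n}(x_{i-1}|x_i)_o-\frac1\e\log(Kn).
\end{equation}
\end{definition}

Such a space is $\e^{-1}\log(2K)$-hyperbolic. Conversely, repeated bisection of the chain shows that a $\delta$-hyperbolic space, $\delta>0$, is $(\delta^{-1}\log2,2)$-hyperbolic. Our first result needs no completeness assumption.

\begin{theorem}\label{main}
Let $\Omega\subset\B^{q-1}\times\Ha$ be a domain such that $(\Omega,k_\Omega)$ is $(\e,K)$-hyperbolic. There exist $A>0$ and $r_0<1$, depending only on $\e$ and $K$, such that
\[
\sigma(r)\leq A(1-r)^{\e/2},\qquad r_0\leq r<1.
\]
In particular, if $(\Omega,k_\Omega)$ is $\delta$-hyperbolic with $\delta>0$, then $\sigma(r)=O\big((1-r)^{\frac{\log2}{2\delta}}\big)$.
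\end{theorem}

The exponent is attained for every $\e\in(0,1]$, by domains which have the dynamical properties considered in \cite{ABG}.

\begin{theorem}\label{thm:examples}
There is an absolute constant $K_0$ such that for all $0<\e\leq1$ the domain
\[
\Omega_\e:=\{(\zeta,y)\in\C^{q-1}\times\Ha:\ |\zeta|^2+|\Arg y|^{2/\e}<1\}
\]
is complete Kobayashi hyperbolic and $(\e,K_0)$-hyperbolic. It is forward invariant and absorbing for $(\zeta,y)\mapsto(U\zeta,y+1)$, for every unitary $U$, and
\[
\sigma(r)=\sigma_\infty(r)=\tan\big((1-r^2)^{\e/2}\big).
\]
\end{theorem}

This answers the first part of Question~\ref{Q}: {\sl a positive function $\omega(r)$ is a lower bound near $r=1$ for the function $\sigma$ of some Gromov hyperbolic domain if and only if $\omega(r)=O((1-r)^\alpha)$ for some $\alpha>0$.}

The ball is CAT$(-1)$, hence $\log2$-hyperbolic \cite{NS}. So by \eqref{eq:Cr} the constant $\frac{\log2}2$ in Theorem~\ref{main} cannot be increased. For $\delta\geq\log(2K_0)$ the two theorems determine the best exponent for $\delta$-hyperbolic domains up to an absolute factor; we do not find its exact value.

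For the ball we obtain sharp constants. The extremal domain is
\[
\Omega_*:=\{(\zeta,y)\in\C^{q-1}\times\Ha:\ |\zeta|^2<\cos\Arg y\}.
\]
The map $(\zeta,y)\mapsto(\sqrt y\,\zeta,y)$ takes it onto the Siegel half-space $\Sigma:=\{(w,y):|w|^2<\Re y\}$, so it is biholomorphic to $\B^q$. Clearly it satisfies \eqref{eq:Cr}.

\begin{theorem}\label{thm:ball}
Let $\Omega\subset\B^{q-1}\times\Ha$ be a domain biholomorphic to $\B^q$.
\begin{enumerate}
\item If $\lambda_r:=\log(1/r)<1/16$, then
\[
\sigma(r)\leq\frac{2\sqrt{\lambda_r}}{\big(1-(16\lambda_r)^{1/3}\big)^{3/2}}=(2+o(1))\sqrt{1-r}.
\]
\item For all $0<r<1$ we have $\sigma_\infty(r)\leq\sqrt{1-r^4}/r^2$.
\item Equality holds in {\rm(2)} for one value of $r$ if and only if it holds for all $r$. This happens if and only if there are biholomorphisms
\[
\Phi_t\colon\Omega_*\to\Omega^t:=\{(\zeta,y):(\zeta,ty)\in\Omega\}
\]
which converge to the identity, uniformly on compact sets, as $t\to+\infty$.
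\end{enumerate}
\end{theorem}

Thus the embedding of \cite{ABG} is extremal, and every embedding which is extremal for sectors has the same blow-down. The error term in (1) cannot simply be removed: $\sigma(r)\leq C_r$ is false in general (Remark~\ref{rem:strip}).

Finally we return to iteration, and extend the counterexample of \cite{ABG} to the full range of possible elliptic models.

\begin{theorem}\label{thm:poly}
Let $1\leq d\leq q$. An automorphism of $\B^d$ with a fixed point is the canonical model of a parabolic self-map of $\B^q$ if and only if $d<q$. In fact, if $d<q$ and $U$ is a unitary map of $\C^d$, then
\[
f(z,w',w''):=\left(\frac{(1+z)^2}4,\ \frac{7+z}8\,Uw',\ \frac{7+z}{16}\,w''\right),
\]
where $(z,w',w'')\in\C\times\C^d\times\C^{q-d-1}$, is a univalent parabolic self-map of $\B^q$ with canonical model $U\colon\B^d\to\B^d$. Its step vanishes exactly on $\{Uw'=w'\}$.
\end{theorem}

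The degree cannot be lowered, since univalent linear fractional parabolic maps have no nontrivial elliptic model \cite[Example~5.19]{AB}.

Several ideas come from earlier work. The proof of Theorem~\ref{main} compares $\Omega$ with an inner and an outer product, as in \cite{ABG}, and adds the exponential divergence of geodesics. For bounded convex domains, Wang and Zimmer \cite{WZ} characterized Gromov hyperbolicity by a power law for the size of affine discs, and showed that it follows from an expansion property of the metric. Lemma~\ref{lem:contract} is a property of that type. Lou, Qiao, Wang and Zhong \cite{LQWZ} proved that the optimal bound for the local hyperbolicity constant at a convex boundary point is linear in the type, and gave applications to asymptotic upper curvature. Theorem~\ref{thm:examples} requires a global estimate on an unbounded domain, with the exact exponent, and we prove it directly. The proof of Theorem~\ref{thm:ball} is a quantitative form of the argument by which Yang \cite{Y} excluded complete K\"ahler metrics of negatively pinched bisectional curvature on the bidisc. A related extremal problem for embeddings between the ball and the polydisc was solved by Alexander \cite{Al}.

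\section{A polynomial obstruction to Gromov hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $B_r\times S_{R,M}\subset\Omega$. Write $k:=k_\Omega$ and $\rho:=k_\D(0,r)$. Fix a unit vector $e\in\C^{q-1}$, and let $P(t,y):=(te,y)$ for real $|t|\leq r^2$ and real $y>M$. The inclusions $B_r\times S_{R,M}\subset\Omega\subset\B^{q-1}\times\Ha$ give
\begin{align}
k(P(t,y),P(t',y))&\leq k_\D(t/r,t'/r),\label{eq:up}\\
k(P(t,y),P(t',y'))&\geq\max\{k_\D(t,t'),\tfrac12|\log(y/y')|\}.\label{eq:low}
\end{align}
Moreover $\rho-k_\D(0,r^2)=\frac12\log\frac{(1+r)^2}{1+r^2}\leq\frac12$. By \eqref{eq:up} the distances from $P(t,y)$ to the two points $P(\pm r^2,y)$ add up to at most $2\rho$. By \eqref{eq:low} these two points are at least $2\rho-1$ apart. Hence
\begin{equation}\label{eq:almost}
\big(P(-r^2,y)\,\big|\,P(r^2,y)\big)_{P(t,y)}\leq\tfrac12.
\end{equation}

Set $T:=\e^{-1}\log(4K)$, $\Lambda:=e^{4T+4}$, $a:=M+R$, $b:=\Lambda a$, and
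\[
o:=P(0,a),\qquad u^\pm:=P(\pm r^2,a),\qquad v^\pm:=P(\pm r^2,b).
\]
The function $z\mapsto(v^-|z)_o-(z|v^+)_o$ is nonnegative at $v^-$ and nonpositive at $v^+$. So it vanishes at some $z=P(t,b)$. By \eqref{eq:low} and \eqref{eq:almost},
\[
(v^-|z)_o+(z|v^+)_o=k(o,z)+(v^-|v^+)_o-(v^-|v^+)_z\geq2T+\tfrac32,
\]
so both products on the left are at least $T+\frac34$. Apply \eqref{eq:chain} to the chain $u^-,v^-,z,v^+,u^+$. Since $(u^-|u^+)_o\leq\frac12$, one of the four consecutive products is at most $T+\frac12$. Therefore
\begin{equation}\label{eq:small}
\min\{(u^-|v^-)_o,(u^+|v^+)_o\}\leq T+\tfrac12.
\end{equation}

Divide $[a,b]$ into $n:=\lceil(b-a)/R\rceil\leq\Lambda(M+R)/R$ equal intervals, with endpoints $y_0,\dots,y_n$. Every disc of radius $R$ centered in $[a,b]$ lies in $S_{R,M}$, so $\kappa_{S_{R,M}}(y;1)\leq1/R$ on $[a,b]$. Thus, for either sign, consecutive points of the chain $P(\pm r^2,y_i)$ are at distance at most $1$. All of them are at distance at least $\rho-\frac12$ from $o$. By \eqref{eq:chain},
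\[
(u^\pm|v^\pm)_o\geq\rho-1-\e^{-1}\log(Kn).
\]
Together with \eqref{eq:small} this gives $e^{\e\rho}\leq4K^2e^{3\e/2}n$. Since $e^{\rho}\geq(1-r)^{-1/2}$,
\[
\frac R{M+R}\leq4K^2e^{3\e/2}\Lambda\,(1-r)^{\e/2}.
\]
When the right-hand side is at most $\frac12$, the ratio $R/M$ is at most twice as large.
\end{proof}

\section{Construction of the extremal domains}

Fix $0<\e\leq1$ and let $p:=2/\e\geq2$. The map $(\zeta,\eta)\mapsto(\zeta,e^\eta)$ is a biholomorphism onto $\Omega_\e$ from
\[
W:=\{z=(\zeta,\eta)\in\C^{q-1}\times\C:\ P(z)<1\},\qquad P(z):=|\zeta|^2+|\Im\eta|^p.
\]
This domain is convex and contains no complex line. Hence it is complete Kobayashi hyperbolic \cite[Theorem~1.1]{BS}, and so it is a geodesic space. For $z\in W$ let $1/\|v\|_z$ be the largest $R$ such that $z+\mu v\in W$ for all $\mu\in\C$ with $|\mu|<R$. By convexity $\|\cdot\|_z$ is a norm, and by \cite[Theorem~5]{G},
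\begin{equation}\label{eq:graham}
\tfrac12\|v\|_z\leq\kappa_W(z;v)\leq\|v\|_z.
\end{equation}

Let $e:=(0,1)$. Let $N$ be the Minkowski functional of $W$, a real seminorm with kernel $\R e$, and set $h:=1-N$. Translations along $\R e$ preserve $W$ and $h$. For $0\leq\lambda\leq1$ we have $\lambda^pP(z)\leq P(\lambda z)\leq\lambda P(z)$. In particular $P\geq N^p$ on $W$, and so
\begin{equation}\label{eq:Ph}
1-P\leq ph\quad\text{on }W.
\end{equation}
We shall use the real linear self-maps of $W$
\[
\Psi_\lambda(\zeta,t+i\theta):=(\lambda\zeta,t+i\lambda\theta),\qquad0\leq\lambda<1.
\]

\begin{lemma}\label{lem:contract}
For all $z\in W$, $v\in\C^q$ and $0\le\lambda<1$,
\[
\kappa_W(\Psi_\lambda z;\Psi_\lambda v)\leq10\left(\frac{h(z)}{1-\lambda}\right)^{1/p}\kappa_W(z;v).
\]
\end{lemma}

\begin{proof}
For $s\geq0$ let $E(\theta,s):=|\theta+s|^p+|\theta-s|^p-2|\theta|^p$. This function is even in $\theta$, and $\partial_\theta E\geq0$ for $\theta\geq0$. Indeed, for $\theta\geq s$ this is the convexity of $x^{p-1}$, while for $\theta<s$ we have $(s+\theta)^{p-1}-(s-\theta)^{p-1}\geq(2\theta)^{p-1}\geq2\theta^{p-1}$. It follows that
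\begin{equation}\label{eq:E}
E(\theta,s)\geq2s^p,\qquad E(\theta,As)=A^pE(\theta/A,s)\leq A^pE(\theta,s)\quad(A\geq1).
\end{equation}

Write $z=(\zeta,t+i\theta)$ and $v=(v_1,v_2)\neq0$. There is $c\in\C$ such that
\[
P(z+\mu v)-P(z)=\Re(c\mu)+|\mu|^2|v_1|^2+J(\Im(\mu v_2)),
\]
where $J(s):=|\theta+s|^p-|\theta|^p-p|\theta|^{p-2}\theta s$. The function $J$ is convex and nonnegative, and $J(s)+J(-s)=E(\theta,s)$. Set
\[
\Delta(R):=\max_{|\mu|\leq R}P(z+\mu v)-P(z),\qquad Q(R):=|c|R+R^2|v_1|^2+E(\theta,R|v_2|).
\]
Then $|c|R\leq\Delta(R)\leq Q(R)$. Averaging over $\pm\mu$, where $|\mu|=R$ and $\Im(\mu v_2)=R|v_2|$, gives $\Delta(R)\geq R^2|v_1|^2+\frac12E(\theta,R|v_2|)$. Thus $Q\leq3\Delta$, and \eqref{eq:E} yields
\begin{equation}\label{eq:double}
\Delta(R)\geq(R|v_2|)^p,\qquad\Delta(AR)\leq3A^p\Delta(R)\quad(A\geq1).
\end{equation}

Now let $R:=1/\|v\|_z$, so that $\Delta(R)\leq1-P(z)\leq ph(z)$ by \eqref{eq:Ph}. Let $A:=\big(\frac{1-\lambda}{3ph(z)}\big)^{1/p}$. We claim that $\lambda(z+\mu v)\in W$ for $|\mu|<AR$. This is clear if $A<1$. If $A\geq1$, then \eqref{eq:double} gives $P(z+\mu v)\leq2-\lambda$, so $P(\lambda(z+\mu v))\leq\lambda(2-\lambda)<1$. Hence $\|\lambda v\|_{\lambda z}\leq1/(AR)$.

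Since $\mu e\in W$ for $|\mu|<1$, convexity gives $\|(1-\lambda)e\|_{\lambda z}\leq1$. Also $|v_2|\leq(ph(z))^{1/p}/R$ by \eqref{eq:double}. Finally $\Psi_\lambda z-\lambda z\in\R e$ and $\Psi_\lambda v=\lambda v+(1-\lambda)(\Re v_2)e$. Therefore
\[
\|\Psi_\lambda v\|_{\Psi_\lambda z}\leq\frac1{AR}+|v_2|\leq\big((3p)^{1/p}+p^{1/p}\big)\left(\frac{h(z)}{1-\lambda}\right)^{1/p}\|v\|_z.
\]
The constant is at most $5$, and we conclude by \eqref{eq:graham}.
\end{proof}

In the rest of this section we set, for $x,y,z\in W$ and $s\geq0$,
\begin{gather*}
d:=\e k_W,\qquad\beta:=-\tfrac1p\log h\geq0,\qquad\xi(\zeta,\eta):=\tfrac{\e\pi}4\Re\eta,\qquad\Pi_s:=\Psi_{1-e^{-ps}},\\
\langle x,y\rangle:=\tfrac12\big(\beta(x)+\beta(y)-d(x,y)\big).
\end{gather*}
The domain $W$ retracts holomorphically onto the strip $\{0\}\times\{|\Im\eta|<1\}$. The metric of this strip is at least $\frac\pi4|d\eta|$, with equality on the real axis. So $\xi$ is $1$-Lipschitz for $d$, and $d(\Pi_0x,\Pi_0y)=|\xi(x)-\xi(y)|$.

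The function $\beta$ is $1$-Lipschitz too. Indeed, given $x$, choose a real linear form $l\leq N$ with $l(x)=N(x)$. Then $1-l$ is the real part of a holomorphic map $W\to\Ha$, whence $k_W(x,y)\geq\frac12\log\frac{1-l(y)}{1-l(x)}\geq\frac12\log\frac{h(y)}{h(x)}$. In particular
\begin{equation}\label{eq:minbeta}
\langle x,y\rangle\leq\min\{\beta(x),\beta(y)\}.
\end{equation}

\begin{lemma}\label{lem:abc}
For all $x,y\in W$ the following hold.
\begin{enumerate}
\item[(a)] If $s\geq0$, then $d(\Pi_sx,\Pi_sy)\leq20e^{s-\langle x,y\rangle}$.
\item[(b)] If $0\leq s\leq\min\{\beta(x),\beta(y)\}$, then $2\langle x,y\rangle\geq2s-2-d(\Pi_sx,\Pi_sy)$.
\item[(c)] If $\langle x,y\rangle\leq0$, then $|\xi(x)-\xi(y)|\leq40-2\langle x,y\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma\colon[0,L]\to W$ be a Lipschitz curve from $x$ to $y$ with $\e\kappa_W(\gamma;\gamma')=1$ almost everywhere. For a suitable $t_0\in\R$,
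\[
\beta(\gamma(t))\geq\max\{\beta(x)-t,\ \beta(y)-L+t\}=\tfrac12(\beta(x)+\beta(y)-L)+|t-t_0|.
\]
By Lemma~\ref{lem:contract}, the $d$-length of $\Pi_s\circ\gamma$ is at most
\[
10\int_0^Le^{s-\beta(\gamma(t))}dt\leq20e^{s-(\beta(x)+\beta(y)-L)/2}.
\]
Let $L\to d(x,y)$.

(b) By the triangle inequality it suffices to show that $d(z,\Pi_sz)\leq\beta(z)-s+1$ for $0\le s\leq\beta(z)$. We may assume that $z=(\zeta,i\theta)\neq0$, so that $\Pi_sz=\lambda z$ with $\lambda=1-e^{-ps}$. Write $N=N(z)$ and $h=h(z)\leq e^{-ps}$. The map $\mu\mapsto\mu z/N$ sends $\D$ into $W$. Hence
\[
k_W(z,\lambda z)\leq k_\D(N,\lambda N)\leq\frac12\log\frac{2(1-\lambda N)}{h}\leq\frac12\log\frac{4e^{-ps}}h.
\]
Multiplying by $\e=2/p\leq1$ gives the claim.

(c) On a geodesic from $x$ to $y$, take $x'$ with $d(x,x')=\beta(x)$ and $y'$ with $d(y,y')=\beta(y)$. Then $d(x',y')=-2\langle x,y\rangle$, and both $\langle x,x'\rangle$ and $\langle y,y'\rangle$ are nonnegative. By (a) with $s=0$, both $|\xi(x)-\xi(x')|$ and $|\xi(y)-\xi(y')|$ are at most $20$. Now use that $\xi$ is $1$-Lipschitz.
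\end{proof}

\begin{lemma}\label{lem:m}
The function $m(x,y):=e^{\max\{\xi(x),\xi(y)\}}\min\{1,e^{-\langle x,y\rangle}\}$ satisfies
\[
m(x_0,x_n)\leq2e^{11}\sum_{i=1}^nm(x_{i-1},x_i)
\]
for all $n\geq1$ and $x_0,\dots,x_n\in W$.
\end{lemma}

\begin{proof}
By symmetry and translation we may assume that $\xi(x_0)=0\geq\xi(x_n)$. Let $S$ be the sum. Since $m(x_0,x_n)\leq1$, we may also assume that $S<1/40$. Lemma~\ref{lem:abc}(a) with $s=0$ gives $|e^{\xi(x)}-e^{\xi(y)}|\leq20m(x,y)$. Hence $e^{\xi(x_i)}\geq\frac12$ for all $i$, and therefore
\[
e^{-s}:=\sum_{i=1}^ne^{-\langle x_{i-1},x_i\rangle}\leq2S<1.
\]
By \eqref{eq:minbeta}, $0<s\leq\min\{\beta(x_0),\beta(x_n)\}$. Summing (a) along the chain gives $d(\Pi_sx_0,\Pi_sx_n)\leq20$. Then (b) gives $\langle x_0,x_n\rangle\geq s-11$, so $m(x_0,x_n)\leq e^{11-s}\leq2e^{11}S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The symbol $\asymp$ denotes equality up to absolute multiplicative constants. Let $\hat m(x,y)$ be the infimum of $\sum_{i=1}^nm(x_{i-1},x_i)$ over all chains from $x$ to $y$ with $n\ge1$. It is symmetric and satisfies the triangle inequality, and $\hat m\asymp m>0$ by Lemma~\ref{lem:m}.

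If $\langle x,y\rangle\leq0$, then $-20\leq-\langle x,y\rangle-\frac12|\xi(x)-\xi(y)|\leq1$, by (c) and by (b) with $s=0$. If $\langle x,y\rangle\geq0$, then $|\xi(x)-\xi(y)|\leq20$ by (a). In both cases
\[
\hat m(x,y)\asymp m(x,y)\asymp\exp\big(-\langle x,y\rangle+\tfrac12\xi(x)+\tfrac12\xi(y)\big).
\]
The Gromov product of $k_W$ satisfies $\e(x|y)_o=\langle x,y\rangle+\langle o,o\rangle-\langle x,o\rangle-\langle y,o\rangle$. The terms in $\xi$ cancel, and we obtain
\begin{equation}\label{eq:invert}
e^{-\e(x|y)_o}\asymp\hat m(o,o)\,I(x,y),\qquad I(x,y):=\frac{\hat m(x,y)}{\hat m(x,o)\,\hat m(y,o)}.
\end{equation}

We claim that $I(x_0,x_n)\leq4T$, where $T:=\sum_{i=1}^nI(x_{i-1},x_i)$. This is the usual argument for the inversion of a metric space \cite{BHX}. Let $a_i:=\hat m(x_i,o)$, and assume that $a_0\leq a_n$. If $T\geq1/(2a_0)$, then $I(x_0,x_n)\leq1/a_0+1/a_n\leq4T$. Otherwise, since $|1/a_i-1/a_{i-1}|\leq I(x_{i-1},x_i)$, we have $a_i\leq2a_0$ for all $i$. Then $T\geq\hat m(x_0,x_n)/(4a_0^2)\geq I(x_0,x_n)/4$, and the claim follows.

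By \eqref{eq:invert}, there is an absolute constant $K_0$ such that
\[
e^{-\e(x_0|x_n)_o}\leq K_0\sum_{i=1}^ne^{-\e(x_{i-1}|x_i)_o}.
\]
This implies \eqref{eq:chain} with $K=K_0$.

For $y\in\Ha$ the quantity $|\Arg(y+t)|$ is non-increasing in $t\geq0$ and tends to $0$. So $\Omega_\e$ is forward invariant and absorbing. Finally, for $S\subset\Ha$ we have $B_r\times S\subset\Omega_\e$ if and only if $\sup_S|\Arg y|\leq(1-r^2)^{\e/2}$. This gives the formula for $\sigma$ and $\sigma_\infty$.
\end{proof}

\section{Extremal embeddings of the ball}

In this section $\kappa:=\kappa_{\B^q}$, and $\dd$ stands for $\partial^2/\partial y\,\partial\bar y$. Recall that $\kappa$ is the norm of the invariant Hermitian metric $\mathsf h$ with potential $-\log(1-|z|^2)$, that is,
\[
\kappa(z;v)^2=\frac{|v|^2}{1-|z|^2}+\frac{|v\cdot\bar z|^2}{(1-|z|^2)^2}.
\]

\begin{lemma}\label{lem:yang}
Let $S\subset\Ha$ be a domain. Let $G\colon B_r\times S\to\B^q$ and $F\colon\B^q\to\B^{q-1}\times\Ha$ be holomorphic maps with $F\circ G=\id$. For a unit vector $v\in\C^{q-1}$ set
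\[
\gamma(y):=G(0,y),\qquad X(y):=dG_{(0,y)}(v,0),\qquad\psi:=\log\kappa(\gamma;X)^2.
\]
Then $0\leq\psi\leq2\lambda_r$ and
\begin{equation}\label{eq:yang}
\dd\psi\geq\kappa(\gamma;\gamma')^2+\frac{|\mathsf h(X,\gamma')|^2}{\kappa(\gamma;X)^2}\geq\frac1{4(\Re y)^2}.
\end{equation}
In particular $u(y):=\psi(y)+\log\cos\Arg y$ is subharmonic on $S$.
\end{lemma}

\begin{proof}
Since $F$ and $G$ do not expand the Kobayashi metric, $1\leq\kappa(\gamma;X)\leq1/r$ and $\kappa(\gamma;\gamma')\geq1/(2\Re y)$. To prove the first inequality in \eqref{eq:yang} at $y_0$, we may compose with an automorphism and assume that $\gamma(y_0)=0$. Then
\[
\psi=\log|X|^2+|\gamma|^2+\frac{|X\cdot\bar\gamma|^2}{|X|^2}+O(|y-y_0|^4).
\]
The first term is subharmonic. At $y_0$ the operator $\dd$ applied to the next two gives $|\gamma'|^2+|X\cdot\overline{\gamma'}|^2/|X|^2$, as required. The last assertion holds because $\dd\log\cos\Arg y=\dd\log\Re y=-1/(4(\Re y)^2)$.
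\end{proof}

Let $V_r:=\{y\in\Ha:\cos\Arg y>r^2\}=\{|\Im y|<C_r\Re y\}$, and notice that $B_r\times V_r\subset\Omega_*$.

\begin{proposition}\label{prop:rigid}
If $S=V_r$ in Lemma~\ref{lem:yang}, then $G$ is the restriction of a biholomorphism $\Omega_*\to\B^q$.
\end{proposition}

\begin{proof}
Fix a unit vector $v$. The function $u$ is bounded and subharmonic, and $\limsup u\leq2\lambda_r+\log r^2=0$ at every point of $\partial V_r\setminus\{0\}$. By the Phragm\'en--Lindel\"of principle $u\leq0$. But $u=\psi\geq0$ on the real axis, so $u\equiv0$. Hence both inequalities in \eqref{eq:yang} are equalities, and for every $v$,
\begin{equation}\label{eq:equal}
\kappa(\gamma;X)^2=\frac{|y|}{\Re y},\qquad\mathsf h(X,\gamma')=0,\qquad\kappa(\gamma;\gamma')=\frac1{2\Re y}.
\end{equation}

We first identify $\gamma$, using Calabi's argument \cite{C}. Assume that $\gamma(1)=0$ and use the coordinate $\mu=(y-1)/(y+1)$. The last identity in \eqref{eq:equal} says that $\log(1-|\gamma|^2)-\log(1-|\mu|^2)$ is harmonic. Its Taylor series at $\mu=0$ contains only monomials $\mu^j\bar\mu^k$ with $j,k\geq1$, so it vanishes. Thus the holomorphic map $\gamma/\mu$ has norm $1$, and it is therefore constant.

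Consequently we can identify $\B^q$ with $\Sigma$ in such a way that $\gamma(y)=(0,y)$. At this point the metric of $\Sigma$ is $|dw|^2/\Re y+|dy|^2/(4(\Re y)^2)$. By \eqref{eq:equal}, $X(y)=(A(y)v,0)$ for a holomorphic matrix $A(y)$ with $|A(y)v|^2=|y|$ for all unit vectors $v$. So $A(y)/\sqrt y$ is a constant unitary matrix. Composing with a rotation of $\Sigma$, we may assume that $A(y)=\sqrt y\,\id$.

Let $y_n\in V_r$ converge to $y_*\in\partial V_r\setminus\{0\}$. Since $G(0,y_n)\to(0,y_*)\in\Sigma$, a subsequence of $G(\cdot,y_n)$ converges to a holomorphic map $G_*\colon B_r\to\Sigma$. For every unit vector $v$ the two discs
\[
\D\ni\mu\mapsto G_*(r\mu v),\qquad\D\ni\mu\mapsto(\sqrt{y_*}\,r\mu v,y_*)
\]
take values in $\Sigma$ and have the same value and derivative at $0$. The Kobayashi length of this derivative is $1$, because $r^2|y_*|=\Re y_*$. By the equality case of the Schwarz lemma in the ball, the two discs coincide.

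Thus, for every $\zeta\in B_r$, the holomorphic map $y\mapsto G(\zeta,y)-(\sqrt y\,\zeta,y)$ tends to $0$ at every point of $\partial V_r\setminus\{0\}$. By Schwarz reflection it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Whenever $B_r\times S\subset\Omega$, Lemma~\ref{lem:yang} applies to a biholomorphism $F\colon\B^q\to\Omega$ and to the restriction $G$ of its inverse.

(1) Let $S=S_{R,M}$. Define $l>0$ by $M=2Rl^3$, and let $L:=Rl$. The ellipse
\[
\{Q<1\},\qquad Q(y):=\frac{(\Re y-M-L)^2}{L^2}+\frac{(\Im y)^2}{R^2},
\]
lies in $S$. On it $4\dd\psi\geq(M+2L)^{-2}$, so $\psi-cQ$ is subharmonic there, with
\[
c:=\frac1{2(M+2L)^2(L^{-2}+R^{-2})}=\frac1{8(1+l^2)^3}.
\]
The maximum principle gives $0\leq\psi(M+L)\leq2\lambda_r-c$. Hence $l^2\geq(16\lambda_r)^{-1/3}-1$. Since $R/M=1/(2l^3)$, the estimate follows.

(2) Let $S=V_{C,M}$ and $a:=2\lambda_r-\frac12\log(1+C^2)$. The function $u$ is bounded, and $\limsup u\leq a$ on the two unbounded sides of $S$. On the vertical side $\Re(1/y)$ is bounded below by a positive constant. By the Phragm\'en--Lindel\"of principle, $u\leq a+b\,\Re(1/y)$ on $S$ for some $b>0$. Let $y\to+\infty$ along the real axis, where $u\geq0$. We get $a\geq0$, that is, $C\leq C_r$.

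(3) Assume that $\sigma_\infty(r)=C_r$ for some $r$. Then every compact subset of $B_r\times V_r$ lies in $\Omega^t$ for $t$ large. Let $t_n\to+\infty$. For $n$ large choose biholomorphisms $F_n\colon\Omega_*\to\Omega^{t_n}$ fixing $(0,1)$. The domains $\Omega_*$ and $\B^{q-1}\times\Ha$ are taut. So, along a subsequence,
\[
F_n\to F\colon\Omega_*\to\B^{q-1}\times\Ha,\qquad F_n^{-1}\to G\colon B_r\times V_r\to\Omega_*,
\]
and $F\circ G=\id$. By Proposition~\ref{prop:rigid}, $G$ extends to an automorphism of $\Omega_*$. By the identity principle $F_n\circ G\to\id$ on $\Omega_*$.

Fix a distance inducing uniform convergence on compact subsets of $\Omega_*$. Since $(t_n)$ was arbitrary, the distance from the identity to the set of biholomorphisms $\Omega_*\to\Omega^t$ tends to $0$ as $t\to+\infty$. This gives the maps $\Phi_t$.

Conversely, assume that the maps $\Phi_t$ exist. By Rouch\'e's theorem, every compact subset of $\Omega_*$ lies in $\Omega^t$ for $t$ large. Apply this to $\overline{B_r}\times\{1+is:|s|\leq C\}$, where $r\in(0,1)$ and $C<C_r$ are arbitrary. We get $B_r\times V_{C,M}\subset\Omega$ for some $M$. Hence $\sigma_\infty(r)=C_r$ for all $r$.
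\end{proof}

\begin{remark}\label{rem:strip}
For every fixed $r$ there is a copy of the ball with $\sigma(r)>C_r$. The map $\mu(y):=(y-r^{-2})/(y+r^{-2})$ sends the corners $1\pm iC_r$ of $S_{C_r,1}$ to $\pm is$, for some $s>0$. The bounded harmonic function $H:=s^2/2+\Re(\mu^2)$ is negative at these corners, and positive on a sector around the positive real axis. So, for small $t>0$, the domain $\{|\zeta|^2<e^{-tH(y)}\cos\Arg y\}$ lies in $\B^{q-1}\times\Ha$. It is biholomorphic to $\Omega_*$. On the closure of $S_{C_r,1}$ we have $\cos\Arg y\geq r^2$, with equality only at the corners. Hence, for small $t$, the domain contains $B_r\times S_{R,1}$ for some $R>C_r$.
\end{remark}

\section{A class of polynomial examples}\label{sec:poly}

A {\sl semi-model} of a holomorphic self-map $f$ of $\B^q$ is a triple $(Z,\ell,\tau)$, where $Z$ is a complex manifold, $\tau$ is an automorphism of $Z$, and $\ell\colon\B^q\to Z$ is a holomorphic map with $\ell\circ f=\tau\circ\ell$ and $\bigcup_{n\geq0}\tau^{-n}(\ell(\B^q))=Z$. By \cite[Theorem~4.6]{Ar} there is a semi-model $(Z_0,\ell_0,\tau_0)$, the {\sl canonical model}, with the following properties. The manifold $Z_0$ is a ball of dimension at most $q$, and
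\begin{equation}\label{eq:model}
\lim_{n\to\infty}(f^n)^*k_{\B^q}=\ell_0^*k_{Z_0},\qquad\lim_{n\to\infty}(f^n)^*\kappa_{\B^q}=\ell_0^*\kappa_{Z_0}.
\end{equation}
Moreover, for every semi-model $(Z,\ell,\tau)$ with $Z$ Kobayashi hyperbolic there is a surjective holomorphic map $\chi\colon Z_0\to Z$ such that $\ell=\chi\circ\ell_0$ and $\chi\circ\tau_0=\tau\circ\chi$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
An automorphism of $\B^d$ with a fixed point is conjugate to a unitary map. So it suffices to study the map $f$ in the statement, and to exclude $d=q$.

Write $w=(w',w'')$. For $0\leq t<1$,
\[
1-\frac{(1+t)^4}{16}-(1-t^2)\frac{(7+t)^2}{64}=\frac{(1-t)^3(11+3t)}{64}>0.
\]
Taking $t=|z|$ shows that $f(\B^q)\subset\B^q$. Since $(1+z)^2$ is injective on $\D$, the map $f$ is univalent.

Let $(z_n,w_n):=f^n(z,w)$ and $t_n:=1-z_n$. Then $t_{n+1}=t_n(1-t_n/4)$, that is,
\[
\frac1{t_{n+1}}=\frac1{t_n}+\frac1{3+z_n}.
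\]
Since $\Re\frac1{3+z}\geq\frac14$ on $\D$, we get $|t_n|\leq4/n$, and then $nt_n\to4$. In particular $f$ has no fixed point. The product
\[
c(z):=\prod_{n\geq0}\frac{1-t_n/8}{\sqrt{1-t_n/4}}
\]
has factors $1+O(n^{-2})$, so it defines a holomorphic function without zeros on $\D$. As $7+z_n=8(1-t_n/8)$, we have
\[
\frac{U^{-n}w'_n}{\sqrt{2t_n}}\to\ell(z,w):=\frac{c(z)\,w'}{\sqrt{2(1-z)}},\qquad\frac{w''_n}{\sqrt{2t_n}}\to0.
\]
It follows that $\ell\circ f=U\circ\ell$. Since $|w_n|^2<2|t_n|$ and $\ell(0)=0$, the maximum principle gives $\ell(\B^q)\subset\B^d$.

Along the orbit of the origin, $z_n$ is real and $c(z_n)\to1$. The image under $\ell$ of the slice $\{z=z_n\}$ is the ball of radius $c(z_n)\sqrt{(1+z_n)/2}$, which tends to $1$. So $\ell$ is onto, and $(\B^d,\ell,U)$ is a semi-model.

The maps
\[
\Gamma_n(z,w):=\left(\sqrt{\frac2n}\,\frac{(U^{-n}w',w'')}{1-z},\ \frac2n\,\frac{1+z}{1-z}\right)
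\]
are biholomorphisms from $\B^q$ onto $\Sigma$. By the limits above, $\Gamma_n(f^n(x))\to((\ell(x),0),1)\in\Sigma$ for all $x\in\B^q$. Hence $\ell(x)=\ell(x')$ implies $k_{\B^q}(f^n(x),f^n(x'))\to0$, and so $\ell_0(x)=\ell_0(x')$ by \eqref{eq:model}. Thus $\chi$ is injective on $\ell_0(\B^q)$. Since $Z_0$ is the increasing union of the sets $\tau_0^{-n}(\ell_0(\B^q))$, the map $\chi$ is a biholomorphism. Therefore $(\B^d,\ell,U)$ is the canonical model.

By \eqref{eq:model} the step at $x$ is $k_{\B^d}(\ell(x),U\ell(x))$, which vanishes exactly when $Uw'=w'$. Hyperbolic maps have nonzero step at every point (see \cite[Section~1.1]{ABG}), so $f$ is parabolic.

Finally, let $f$ be any self-map of $\B^q$ whose canonical model is $(\B^q,\ell_0,\tau_0)$ with $\tau_0(0)=0$. We show that $f$ has a fixed point, so that it is not parabolic. By the definition of a semi-model there is $x_0$ with $\ell_0(x_0)=0$. Let $x_n:=f^n(x_0)$, choose automorphisms $\gamma_n$ of $\B^q$ with $\gamma_n(0)=x_n$, and set
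\[
L_n:=\tau_0^{-n}\circ\ell_0\circ\gamma_n,\qquad F_n:=\gamma_n^{-1}\circ f^n.
\]
Then $L_n(0)=0$, $F_n(x_0)=0$ and $L_n\circ F_n=\ell_0$. Along a subsequence, $L_n$ and $F_n$ converge to self-maps $L$ and $F$ of $\B^q$. We have $L\circ F=\ell_0$, and $F^*\kappa_{\B^q}=\ell_0^*\kappa_{\B^q}$ by \eqref{eq:model}.

The set $\ell_0(\B^q)$ has positive measure, so $d\ell_0$ is invertible at some point $x$. Then $dL_{F(x)}$ is an isometry for the Kobayashi metric, and $L$ is an automorphism by Cartan's theorem. Hence, for large $n$ in the subsequence, $L_n$ is injective on a fixed neighborhood of $0$. By \eqref{eq:model} we have $\gamma_n^{-1}(x_{n+1})\to0$, while $L_n(\gamma_n^{-1}(x_{n+1}))=0=L_n(0)$. So $x_{n+1}=x_n$ for some $n$.
\end{proof}

\end{document}
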